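\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks, linkcolor=blue, citecolor=black]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathrm{H}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Mg}{\mathcal{M}_g}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\divi}{\operatorname{div}}

\begin{document}
\title{Finite Hilbert stability via the generic curve}
\author{Claude}
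\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Alper, Fedorchuk and Smyth that a generic canonical or bicanonical curve has semistable $m^{th}$ Hilbert point for all $m\geq 2$, and that in the bicanonical case this point is stable for all $m\geq 3$. We work over the function field of $M_g$. A destabilizing flag would be defined over this field, and so would have almost no base points. A few dimension counts then rule it out. The argument also shows that a generic canonical curve of genus $g\geq 4$ has stable $m^{th}$ Hilbert point for all $m\geq 3$.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Geometric Invariant Theory (GIT) yields a moduli space of embedded varieties only once their Hilbert points are known to be semistable. For smooth pluricanonical curves, Mumford and Gieseker proved that the $m^{th}$ Hilbert point is stable when $m\gg 0$ \cite{Mumford, Gieseker}. The log minimal model program for $\overline{M}_g$ calls for small values of $m$ as well \cite{HH}. This led Alper, Fedorchuk and Smyth to the first two parts of the following statement \cite[Theorem 1.2]{AFS}.

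\begin{theorem}[Main Result]\label{T:main}
Let $g\geq 3$. Every curve $C$ in some dense open subset of $M_g$ has the following properties.
\begin{enumerate}
\item The canonical and bicanonical embeddings of $C$ have semistable $m^{th}$ Hilbert points for all $m\geq 2$.
\item The bicanonical embedding has stable $m^{th}$ Hilbert point for all $m\geq 3$.
\item If $g\geq 4$, the canonical embedding has stable $m^{th}$ Hilbert point for all $m\geq 3$.
\end{enumerate}
\end{theorem}

In genus $2$ neither linear system is an embedding. Part (3) is not in \cite{AFS} and, to our knowledge, is new in arbitrary genus. By Lemma \ref{L:open}, the theorem follows from Proposition \ref{P:klein} (genus $3$), Theorem \ref{T:canonical} (canonical case) and Theorem \ref{T:bicanonical} (bicanonical case).

The proof in \cite{AFS} develops an idea of Morrison and Swinarski \cite{MS}. It uses four families of curves with many automorphisms: ribbons, double $A_{2k+1}$-curves, rosaries and Wiman curves. For each family it constructs explicit monomial bases in every degree and balances their weights, with further cases according to parity.

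For $g\geq 4$ we use one curve instead, the generic curve over $k=\CC(M_g)$. By a theorem of Kempf, only weighted flags defined over $k$ have to be tested. A non-zero effective divisor defined over $k$ has degree at least $2g-2$, so every such flag contains a base point free pencil of small weight. Multiplication by this pencil reduces all degrees to $m=2,3$ for canonical curves, and to $m=2$ for bicanonical curves. No singular curves, parity cases or averages of bases occur.

Several ingredients are borrowed. The case $m=2$ for canonical curves is the argument of Fedorchuk and Jensen \cite{FJ}. The bound on degrees of divisors is a known weak form of the Franchetta conjecture \cite{Harer, AC87}; see also \cite[Theorem 9.2]{Ma}. Multiplication maps are controlled by Green's $\HH^0$ Lemma \cite{Green}. We include short proofs of all three, so that neither Harer's theorem nor the Gieseker--Petri theorem is needed. Estimating weights through the base loci of a flag goes back to \cite{Mumford, Gieseker}. Coskun, Larson and Vogt \cite{CLV} used the Franchetta conjecture in a similar spirit to ours, to restrict the degree of a destabilizing subbundle of the normal bundle of the generic canonical curve. Apart from Kempf's theorem, which \cite{AFS} also relies on, we quote only standard facts about GIT, curves and their moduli.

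\subsubsection*{Notation and conventions}
All fields contain $\CC$. Curves are smooth, projective and geometrically connected, with canonical bundle $K$. On a curve over $k$, sections, subspaces and divisors are defined over $k$ unless we say otherwise, while orbits and (semi)stability are understood over $\bar k$. If $A$ and $B$ are spaces of sections, $AB$ is the span of their products.

\section{GIT background}\label{S:git}

Let $C$ be a non-hyperelliptic curve of genus $g\geq 3$ over a field $k$, and let $L=K$ or $L=K^2$. Put
\[
d=\deg L,\qquad R_m=\HH^0(C,L^m),\qquad V=R_1,\qquad N=\dim V.
\]
The embedding given by $L$ is projectively normal. Its image is cut out by quadrics if $L=K^2$ \cite{SD}, and by cubics if $L=K$ and $g\geq 4$ \cite[Ch.~III]{ACGH}. The top exterior power of the surjection $\Sym^m V\to R_m$ gives a non-zero vector
\[
v_m\in \Bigl(\bigwedge\nolimits^{\dim R_m}\Sym^m V\Bigr)^{\vee},
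\]
unique up to scale, whose class is the \emph{$m^{th}$ Hilbert point} $[C]_m$. This point is \emph{semistable} if $0$ is not in the closure of $\SL(V)\cdot v_m$, and \emph{stable} if this orbit is closed and the stabilizer is finite. When $C$ is cut out by forms of degree $m$, the stabilizer preserves $C$ and is therefore finite. This applies wherever we assert stability, so we only ever need to show that the orbit is closed.

\begin{prop}[{Kempf \cite[Corollary 3.5 and Theorem 4.2]{Kempf}}]\label{P:kempf}
Let $v$ be a $k$-rational vector in a representation of $\SL(V)$. Let $Z$ be a closed invariant subset, defined over $k$, that meets the orbit closure of $v$ but does not contain $v$. Then there is a non-trivial one-parameter subgroup $\lambda$ of $\SL(V)$, defined over $k$, such that $\lim_{t\to 0}\lambda(t)v$ exists and lies in $Z$, and such that the stabilizer of $v$ preserves the weight filtration of $\lambda$ on $V$.
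\end{prop}

\begin{definition}
A \emph{weighted basis} is a $k$-basis $x_1,\dots,x_N$ of $V$ together with integer weights
\[
0=\rho_1\leq\rho_2\leq\dots\leq\rho_N,\qquad S:=\rho_1+\dots+\rho_N>0.
\]
We write $V_i=\langle x_1,\dots,x_i\rangle$. A monomial in the $x_i$ is weighted by the sum of the weights of its factors. For $s\in R_m$, let $\wt(s)$ be the least $c\geq 0$ such that $s$ is a linear combination of monomials of weight at most $c$. For a quotient $Q$ of $R_m$, let $w(Q)$ be the least total weight of a set of sections mapping to a basis of $Q$. Finally, set
\[
F_m=R_m/x_1R_{m-1},\qquad \tau_m=m\cdot\dim R_m\cdot S/N.
\]
\end{definition}

Clearly $\wt(ss')\leq \wt(s)+\wt(s')$, and elements of $V_i$ have weight at most $\rho_i$. By expanding the wedge product of a basis, one sees that $w(Q)$ is also the least total weight of a monomial basis of $Q$.

\begin{prop}[Rational Numerical Criterion]\label{P:criterion}
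If $w(R_m)\leq\tau_m$ for every weighted basis, then $[C]_m$ is semistable. If the inequality is always strict, then the orbit of $v_m$ is closed.
\end{prop}

\begin{proof}
A non-trivial one-parameter subgroup defined over $k$ has the form $\lambda(t)x_i=t^{S/N-\rho_i}x_i$ for some weighted basis. The non-zero Pl\"ucker coordinates of $v_m$ correspond to the monomial bases of $R_m$, and $\lambda(t)$ multiplies the coordinate of a basis of total weight $c$ by $t^{c-\tau_m}$. Thus $\lim_{t\to0}\lambda(t)v_m$ exists exactly when $w(R_m)\geq\tau_m$, and is zero exactly when $w(R_m)>\tau_m$. Now apply Proposition \ref{P:kempf}, taking for $Z$ either the origin or the boundary of the orbit.
\end{proof}

Suppose that $y\in V$ has no zero in common with $x_1$. If $x_1$ divides $ys$, then it divides $s$. Hence
\begin{equation}\label{E:injective}
\text{multiplication by $y$ is an injection } F_m\hookrightarrow F_{m+1}\quad\text{for all } m\geq 1.
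\end{equation}
This observation takes care of all high degrees.

\begin{lemma}[Pencil Lemma]\label{L:pencil}
Fix a weighted basis and an integer $a\geq 1$ with $\HH^1(C,L^a)=0$. Suppose that some $y\in V$ with $\wt(y)<2S/N$ has no zero in common with $x_1$, and that
\[
w(R_a)\leq\tau_a,\qquad w(F_{a+1})\leq\tau_{a+1}-\tau_a.
\]
Then $w(R_m)\leq \tau_m$ for all $m\geq a$. The inequality is strict for $m\geq a+2$, and also for $m=a+1$ if $w(F_{a+1})<\tau_{a+1}-\tau_a$.
\end{lemma}

\begin{proof}
For $m\geq a+1$, Riemann--Roch gives $\dim F_m=d$ and
\[
\tau_m-\tau_{m-1}=\bigl((2m-1)d+1-g\bigr)S/N.
\]
In this range \eqref{E:injective} is an isomorphism. So when $m$ increases by one, $w(F_m)$ increases by at most $d\cdot\wt(y)<2dS/N$, while $\tau_m-\tau_{m-1}$ increases by exactly $2dS/N$. Therefore $w(F_m)<\tau_m-\tau_{m-1}$ for $m\geq a+2$. Since $x_1$ has weight $0$, we have $w(R_m)\leq w(R_{m-1})+w(F_m)$, and the lemma follows by induction.
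\end{proof}

We close with the standard reduction to a single curve; compare \cite{BM}.

\begin{lemma}\label{L:open}
Suppose that $[C]_m$ is semistable (resp., stable) for all $m\geq m_0$. Then the same holds for the corresponding embedding of every curve in a dense open subset of $M_g$.
\end{lemma}

\begin{proof}
For a fixed $m$, this holds because (semi)stability is open and unaffected by field extension, and $M_g$ is irreducible. It remains to see that the (semi)stable locus of the Hilbert scheme does not depend on $m$ for $m\gg0$, so that only finitely many open sets have to be intersected.

The diagonal torus has finitely many fixed points on the Hilbert scheme, given by monomial ideals, and the weight of each is polynomial in $m$ for $m\gg 0$. The weight polytope of any point is the convex hull of the weights of the fixed points in its torus orbit closure. For each of the finitely many sets of fixed points, the condition that $0$ lie in this hull (resp., in its interior) is semialgebraic in $m$, hence eventually constant. By the Hilbert--Mumford criterion, these conditions on all translates of a point determine its (semi)stability.
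\end{proof}

\section{Two test curves: The Klein quartic and the generic curve}\label{S:curves}

\subsection{Genus three: The Klein quartic}

\begin{prop}\label{P:klein}
For all $m\geq2$, the $m^{th}$ Hilbert point of the Klein quartic is semistable in the canonical embedding and stable in the bicanonical embedding.
\end{prop}

\begin{proof}
The simple group $\operatorname{PSL}_2(\mathbb{F}_7)$ acts on this curve, and its representations $\HH^0(K)$ and $\HH^0(K^2)=\Sym^2\HH^0(K)$ are irreducible \cite[\S1]{Elkies}. Having no non-trivial characters, the group lies in $\SL(V)$ and fixes $v_m$. It preserves no non-trivial filtration of $V$, so the orbit of $v_m$ is closed by Proposition \ref{P:kempf}.
\end{proof}

\subsection{Higher genus: The generic curve}

\emph{For the rest of the paper, $g\geq4$, $k=\CC(M_g)$, and $C/k$ is the generic fiber of the universal curve over the moduli stack $\Mg$.} This makes sense because a general curve has no non-trivial automorphisms.

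\begin{prop}\label{P:index}
The degree of every divisor on $C$ is a multiple of $2g-2$.
\end{prop}

\begin{proof}
Let $D$ be a divisor of degree $e$. The universal curve is a smooth stack, so the closure of $D$ defines a line bundle on it. On any complex curve $X$ of genus $g$, this restricts to an $\Aut(X)$-linearized line bundle of degree $e$. By Hilbert's Theorem 90, the latter has a non-zero invariant rational section. Thus $X$ carries an $\Aut(X)$-invariant divisor of degree $e$. It suffices to find one $X$ on which all invariant divisors have degree divisible by $2g-2$.

Let $Y$ be the genus $2$ curve $z^2=u^6+1$, with involutions $\sigma\colon u\mapsto -u$ and $\iota\colon z\mapsto -z$. Point stabilizers on a curve are cyclic, so all orbits of $\langle\sigma,\iota\rangle\simeq(\ZZ/2)^2$ have even size. The quotient $E=Y/\sigma$ is an elliptic curve on which $\iota$ acts as $-1$. Choose an isogeny $E'\to E$ of degree $g-1$, and let $X=Y\times_E E'$. This curve is connected, being a ramified double cover of $E'$. It is an \'etale Galois cover of $Y$ of degree $g-1$, so it has genus $g$. The two involutions lift to $X$ as $(\sigma,1)$ and $(\iota,-1)$. An invariant divisor on $X$ is therefore the pullback of a $\langle\sigma,\iota\rangle$-invariant divisor on $Y$, and so has degree divisible by $2(g-1)$.
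\end{proof}

\begin{corollary}\label{C:bpf}\hfill
\begin{enumerate}
\item Two linearly independent sections of $K$ have no common zero.
\item A subspace $W\subset\HH^0(C,K^2)$ of dimension at least $g$ is base point free, unless $W=\ell\,\HH^0(C,K)$ for some $\ell\in\HH^0(C,K)$.
\end{enumerate}
\end{corollary}

\begin{proof}
In both cases the base divisor $B$ is defined over $k$, so $B=0$ or $\deg B\geq 2g-2$. In (1) the second alternative would make the sections proportional. In (2) it makes $K^2(-B)$ a line bundle of degree at most $2g-2$ with at least $g$ independent sections. The only such line bundle is $K$. Hence $B=\divi(\ell)$ for a section $\ell$ of $K$, and $W=\ell\,\HH^0(C,K)$.
\end{proof}

\subsection{Multiplication maps}

\begin{lemma}[{Green's $\HH^0$ Lemma \cite[(4.e.1)]{Green}}]\label{L:green}
Let $A$ and $M$ be line bundles on a curve, and let $W\subset\HH^0(A)$ be base point free. If $W\,\HH^0(M)\neq\HH^0(A\otimes M)$, then $\dim W\leq 1+h^1(M\otimes A^{-1})$.
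\end{lemma}

\begin{proof}
We may work over an algebraically closed field. By Serre duality, a non-zero functional on $\HH^0(A\otimes M)$ that kills $W\,\HH^0(M)$ defines a non-split extension
\[
0\to K\otimes M^{-1}\to \mathcal{E}\to A\to 0
\]
in which $W$ lifts to $\HH^0(\mathcal{E})$. The subsheaf $\mathcal{E}'$ generated by the lifts surjects onto $A$. It has rank $2$, since otherwise it would split the extension. Being globally generated, it has a nowhere vanishing section, which gives $0\to\O\to\mathcal{E}'\to\det\mathcal{E}'\to0$. Thus
\[
\dim W\leq h^0(\mathcal{E}')\leq 1+h^0(\det\mathcal{E}')\leq 1+h^0(\det\mathcal{E})=1+h^1(M\otimes A^{-1}).\qedhere
\]
\end{proof}

\begin{corollary}\label{C:cubics}
Let $\ell_1,\ell_2,\ell_3\in\HH^0(C,K)$ be linearly independent. In the $(2g-2)$-dimensional space $\HH^0(K^3)/\ell_1\HH^0(K^2)$, the image of $\ell_2\HH^0(K^2)$ is a hyperplane, and this hyperplane does not contain the image of $\ell_3\HH^0(K^2)$.
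\end{corollary}

\begin{proof}
Since $\ell_1$ and $\ell_2$ have no common zero, the first image is isomorphic to $\HH^0(K^2)/\ell_1\HH^0(K)$, which has dimension $2g-3$. Lemma \ref{L:green} gives $\langle\ell_1,\ell_2,\ell_3\rangle\HH^0(K^2)=\HH^0(K^3)$, because $3>1+h^1(K)$.
\end{proof}

\section{Stability of canonical curves}\label{S:canonical}

In this section $L=K$, so that $N=g$ and
\[
\tau_2=6(g-1)S/g,\qquad \tau_3-\tau_2=9(g-1)S/g.
\]

\begin{theorem}\label{T:canonical}
For the canonical embedding of $C$, the point $[C]_2$ is semistable and $[C]_m$ is stable for all $m\geq3$.
\end{theorem}

\begin{proof}[Proof for $m=2$]
We follow \cite[Theorem 2.1]{FJ} and work over $\bar k$. The quadrics of rank at most $3$ form an irreducible $\SL(V)$-invariant cone in $\Sym^2V$ of dimension $3(g-3)+6=\dim R_2$. Its Chow form is a homogeneous polynomial in the Pl\"ucker coordinates, and is invariant because $\SL(V)$ has no non-trivial characters. It vanishes at $v_2$ exactly when $C$ lies on a quadric of rank at most $3$.

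We exclude this by the usual deformation argument for pencils; compare \cite{AC81}. As $C$ is irreducible and non-degenerate, such a quadric gives a relation $xz=y^2$ among independent sections of $K$. Let $A$ be the polar divisor of $f=y/x\colon C\to\PP^1$. Since $f^2x=z$ is regular, $\divi(x)\geq 2A$, and so
\[
\HH^1(f^*T_{\PP^1})=\HH^0(K(-2A))^\vee\neq0.
\]
These data are defined over a finite extension of $k$, so they spread out over a variety \'etale over $\Mg$. A general member $f\colon X\to\PP^1$ of the resulting family extends to every first-order deformation of $X$. In other words, the obstruction map $\HH^1(T_X)\to\HH^1(f^*T_{\PP^1})$ is zero. But this map is surjective, because the cokernel of $T_X\to f^*T_{\PP^1}$ has finite support. This is a contradiction.
\end{proof}

\begin{proof}[Proof for $m\geq 3$]
Fix a weighted basis. We check the hypotheses of the Pencil Lemma with $a=2$ and $y=x_2$. By Corollary \ref{C:bpf}, $x_1$ and $x_2$ have no common zero, and $\rho_2\leq S/(g-1)<2S/g$. The semistability of $[C]_2$ gives $w(R_2)\leq\tau_2$.

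Take a monomial basis of $R_2$ of least weight, and discard $g$ of its elements to obtain a basis of $F_2$. Every quadratic monomial other than $x_1^2$ has weight at least $\rho_2$, so
\[
w(F_2)\leq\tau_2-(g-1)\rho_2.
\]
By Corollary \ref{C:cubics}, we obtain a basis of $F_3$ by multiplying the $2g-3$ elements of a basis of $F_2$ by $x_2$ and adding one monomial $x_3x_ix_j$. Hence
\begin{align*}
w(F_3)&\leq w(F_2)+(2g-3)\rho_2+\rho_3+2\rho_g\\
&\leq\tau_2+\bigl[(g-2)\rho_2+\rho_g\bigr]+\bigl[\rho_3+\rho_g\bigr].
\end{align*}
Since $g\geq4$, each bracket is at most $S$, and $2<3(g-1)/g$. Thus $w(F_3)<\tau_3-\tau_2$. Lemma \ref{L:pencil} gives $w(R_m)<\tau_m$ for all $m\geq 3$, and Proposition \ref{P:criterion} applies.
\end{proof}

\section{Stability of bicanonical curves}\label{S:bicanonical}

In this section $L=K^2$, so that $N=3g-3$ and
\[
\dim F_2=4g-4,\qquad w(R_1)=\tau_1=S,\qquad\tau_2-\tau_1=\tfrac{11}{3}S.
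\]

\begin{theorem}\label{T:bicanonical}
For the bicanonical embedding of $C$, the point $[C]_2$ is semistable and $[C]_m$ is stable for all $m\geq3$.
\end{theorem}

Fix a weighted basis. By Corollary \ref{C:bpf}, $V_{g+1}$ is base point free. As $k$ is infinite, we can choose $y\in V_{g+1}$ having no zero in common with $x_1$. If $V_g$ is already base point free, we choose $y\in V_g$.

\begin{lemma}\label{L:quadrics}
We have $R_2=x_1V+yV+V_{2g-1}V_{2g}$.
\end{lemma}

\begin{proof}
Suppose that a non-zero functional $\varphi$ on $R_2$ kills the right-hand side, and consider the symmetric form $(s,s')\mapsto\varphi(ss')$ on $V$. Its radical $W$ contains $x_1$ and $y$, so it is base point free, and $WV\neq R_2$. Lemma \ref{L:green} gives $\dim W\leq g+1$, so the form has rank at least $2g-4$. On the other hand, $V_{2g-1}$ is orthogonal to $V_{2g}$. The rank is therefore at most the sum of their codimensions, which is $(g-2)+(g-3)=2g-5$.
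\end{proof}

\begin{proof}[Proof of Theorem \ref{T:bicanonical}]
Since $g\geq4$, we have $\wt(y)\leq\rho_{g+1}\leq S/(2g-3)<2S/N$. By the Pencil Lemma with $a=1$ and Proposition \ref{P:criterion}, it suffices to prove that
\begin{equation}\label{E:goal}
w(F_2)\leq\tfrac{11}{3}S.
\end{equation}
Corollary \ref{C:bpf} leaves two possibilities for $V_g$.

\smallskip\noindent
\emph{Case 1: $V_g$ is base point free.}
The $3g-4$ products $yx_2,\dots,yx_N$ are independent in $F_2$ by \eqref{E:injective}. By Lemma \ref{L:quadrics}, we can complete them to a basis with $g$ elements of $V_{2g-1}V_{2g}$. Put $\alpha=\rho_g$, $\beta=\rho_{2g-1}-\rho_g$ and $\gamma=\rho_{2g}-\rho_{2g-1}$, all of which are non-negative. Then
\[
w(F_2)-S\leq(3g-4)\rho_g+g(\rho_{2g-1}+\rho_{2g})=(5g-4)\alpha+2g\beta+g\gamma,
\]
while the ordering of the weights gives
\[
S\geq(2g-2)\alpha+(g-1)\beta+(g-2)\gamma.
\]
For $g\geq4$, each of the ratios $\frac{5g-4}{2g-2}$, $\frac{2g}{g-1}$ and $\frac{g}{g-2}$ is at most $\frac83$. This proves \eqref{E:goal}.

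\smallskip\noindent
\emph{Case 2: $V_g=\ell\,\HH^0(K)$.}
Consider the exact sequence
\[
0\to\ell\,\HH^0(K^3)/x_1V\to F_2\to R_2/\ell\,\HH^0(K^3)\to0,
\]
whose outer terms have dimension $2g-2$. By Corollary \ref{C:cubics}, applied to $\ell_i=x_i/\ell$, the left term has a basis consisting of $2g-3$ distinct monomials $x_2x_j$ and one monomial $x_3x_j$. Since $\ell$ divides $x_1$, it has no zero in common with $y$. So for $s\in V$, the product $ys$ is divisible by $\ell$ only if $s\in V_g$. Thus $yx_{g+1},\dots,yx_N$ are $2g-3$ independent elements of the right term, and they span the image of $x_1V+yV$. By Lemma \ref{L:quadrics}, one element of $V_{2g-1}V_{2g}$ completes them to a basis.

Let $S'=\rho_{g+1}+\dots+\rho_N$ be the sum of the $2g-3$ largest weights. The basis of $F_2$ just found gives
\[
w(F_2)\leq2S'+\bigl[(2g-3)\rho_2+\rho_3\bigr]+\bigl[(2g-3)\rho_{g+1}+\rho_{2g-1}+\rho_{2g}+\rho_N\bigr].
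\]
The first bracket is at most $3(\rho_2+\dots+\rho_g)=3(S-S')$. The indices $2g-1$, $2g$ and $N$ are distinct and greater than $g$, so the second bracket is at most $S'+3\rho_{g+1}$. Moreover, $\rho_{g+1}\leq S'/(2g-3)\leq S'/5$. Altogether,
\[
w(F_2)\leq 3S+\tfrac35S'\leq\tfrac{18}{5}S<\tfrac{11}{3}S.\qedhere
\]
\end{proof}

\end{document}
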